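\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\fr}{frac}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\newcommand{\zoo}{\{0,1\}}
\newcommand{\moo}{\{-1,+1\}}

\begin{document}

\title{A Short Proof for the Hardest Halfspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sherstov's theorem that an explicit halfspace on $n$
Boolean variables cannot be approximated pointwise with error below
$1-2^{-\Omega(n)}$ by polynomials, or below $1-2^{-\Omega(n/d)}$ by rational
functions, of any degree $d\leq cn$, where $c>0$ is a constant. The halfspace
has a closed form: its main weights are the fractions $2^i/p$ for small primes
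$p$, reduced modulo $1$, scaled and rounded. The analysis consists of a count
of binary strings, one Fourier-analytic inequality, and a count of sign
changes. Its only non-elementary input is the prime number theorem, and it
assumes no earlier approximation lower bound.
\end{abstract}

\maketitle

\section{Introduction}

Many lower bounds in circuit complexity, communication complexity and learning
theory rest on showing that some Boolean function is far from every low-degree
polynomial or rational function. For $f\colon\zoo^n\to\moo$, these distances
are measured by
\[
E(f,d)=\inf_{P}\|f-P\|_\infty,\qquad
R(f,d)=\inf_{P,Q}\left\|f-\frac{P}{Q}\right\|_\infty,
\]
where $P$ and $Q$ are real polynomials of degree at most $d$, and $Q$ has no
zero in $\zoo^n$. The zero polynomial achieves error $1$, and the question is
how much better one can do.

\subsection{The hardest halfspace}

A \emph{halfspace} is a function $h\colon\zoo^n\to\moo$ that is the sign of a
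polynomial of degree at most $1$. Muroga's bound on integer
weights~\cite{Mur} gives $E(h,1)\leq1-2^{-O(n\log n)}$ for every halfspace,
and Newman's approximants~\cite{New} then give $R(h,d)\leq1-2^{-O(n\log n/d)}$.
Lower bounds for particular halfspaces were obtained by H\aa stad~\cite{Has}
for degree $1$, and by Paturi~\cite{Pat}, Beigel~\cite{Bei} and
Sherstov~\cite{She1} for higher degrees. Sherstov went on to match the upper
bounds, apart from the logarithm in the exponent, first by a probabilistic
argument~\cite{She2} and then explicitly~\cite[Theorem~1.1]{She3}. The explicit
result is the subject of this paper.

\begin{thm}[Sherstov]\label{thm:main}
There are a constant $c>0$ and an algorithm that, given $n\geq1$, produces in
time polynomial in $n$ a halfspace $h_n\colon\zoo^n\to\moo$ such that
\[
E(h_n,d)\geq1-2^{-cn}\qquad\text{and}\qquad R(h_n,d)\geq1-2^{-cn/d}
\]
for all $d=1,2,\ldots,\lfloor cn\rfloor$.
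\end{thm}

We know of no proof other than the one in~\cite{She3}. Later work of Hatami,
Hosseini and Lovett~\cite{HHL} and of Bun and Juvekar~\cite{BJ} treats related
questions on sign-rank by different means.

The proof in~\cite{She3} starts with an integer set of small discrepancy,
found by exhaustive search followed by two rounds of a generalized iteration
lemma of Ajtai et al.~\cite{AIKPS}. It then builds distributions with matching
moments, using a matrix-analytic theorem from~\cite{She2}. It ends by invoking
the approximation lower bounds of~\cite{Pat} and~\cite{She1}. We prove
Theorem~\ref{thm:main} without any of these ingredients.

The applications in~\cite{She3} to threshold degree and communication
complexity depend only on the statement of Theorem~\ref{thm:main}, so they
hold for our halfspace too. We do not reprove the separate results of that
paper on sets of arbitrarily small constant discrepancy and on circulant
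expanders.

\subsection{Proof overview}

We keep the general plan of~\cite{She3}. The halfspace is the sign of
$\frac12+\sum z_jx_j-m\sum y_j$, where $m=2^{\Theta(n)}$ and the weights $z_j$
look random modulo $m$, and an approximant for it is turned into a univariate
approximant for the sign function. Each of the three steps gets a new, direct
argument.

\subsubsection*{Pseudorandom weights}
For every $k\not\equiv0\pmod m$, we need a constant fraction of the numbers
$kz_j/m$ to be far from the integers. We take $z_j/m\approx2^i/p$ modulo $1$.
The number $2^ik/p$ is far from the integers whenever two particular adjacent
binary digits of $k/p$ differ. Different primes give different digit strings,
and few strings have few digit changes, so most primes supply many changes.

Reducing modulo many small primes, and treating large $k$ separately, are ideas
of Ajtai et al.~\cite{AIKPS}. The count is the one Justesen~\cite{Jus} used to
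avoid searching for an inner code. Binary expansions of fractions with prime
denominator are familiar from arithmetic codes~\cite{Man}.

\subsubsection*{Univariatization}
We show that a low-degree polynomial that is nonnegative on a residue class
$\sum z_jx_j\equiv s\pmod m$ has nonnegative mean on the whole cube. The proof
is to multiply the polynomial by $1\pm\chi$, where $\chi$ is the character
with the largest coefficient. Together with symmetrization, this gives a linear
map to univariate polynomials that preserves inequalities.

Our statement is the linear programming dual of the existence of the fooling
distributions of~\cite[Section~4.2]{She3}; see~\cite{BHLV} for the case of
equal weights. Reweighting by $1\pm\chi$ also appears in the work of Alon,
Goldreich and Mansour~\cite{AGM}.

\subsubsection*{The sign function}
The two univariate bounds that remain are known~\cite{She1,She3}, but each has
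a one-paragraph proof. For polynomials we interpolate. For rational functions
we exhibit a polynomial with more roots than its degree permits. This is an
alternation argument in the classical manner of de la Vall\'ee Poussin, on
geometrically spaced points as in~\cite{New,She1}.

\section{Preliminaries}

\subsection{Notation}
Logarithms are to base $2$. For real $t$, we write $\fr(t)=t-\lfloor t\rfloor$
and $e(t)=\exp(2\pi\mathbf{i}t)$, and $\|t\|$ is the distance from $t$ to the
nearest integer. For an integer $k\geq0$, we regard
$\binom tk=t(t-1)\cdots(t-k+1)/k!$ as a polynomial in $t$. Let $H$ be the
binary entropy function. We use the standard bound
\begin{equation}\label{eq:entropy}
\sum_{0\leq i\leq\gamma N}\binom Ni\leq2^{H(\gamma)N},\qquad0<\gamma\leq\frac12.
\end{equation}

Expectations are over a uniformly random $x\in\zoo^N$. For
$A\subseteq\{1,\ldots,N\}$, let $\chi_A(x)=(-1)^{\sum_{j\in A}x_j}$. A
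polynomial $\phi$ of degree at most $b$ agrees on $\zoo^N$ with
$\sum_{|A|\leq b}\hat\phi(A)\chi_A$, where $\hat\phi(A)=\Exp[\phi\chi_A]$.
Also $\chi_A\chi_B=\chi_{A\oplus B}$, where $\oplus$ is symmetric difference.

\subsection{Number-theoretic preliminaries}
The letter $p$ always denotes a prime, and $\pi(r)$ is the number of primes
$p\leq r$. The prime number theorem~\cite[Chapter~XXII]{HW} says that
$\pi(r)\sim r/\ln r$, or equivalently $\sum_{p\leq r}\ln p\sim r$. Since
$1/2<\ln2<1$, it has the following weak consequence.

\begin{fact}\label{fact:primes}
For all large enough $r$,
\[
\pi(r)\leq\frac{2r}{\lceil\log r\rceil}\qquad\text{and}\qquad
\prod_{p\leq r}p\geq2^r.
\]
\end{fact}

\subsection{Symmetrization}
We use the symmetrization of Minsky and Papert~\cite{MP} in the following form.

\begin{fact}[Minsky and Papert]\label{fact:sym}
There is a linear map from polynomials $g(x,y)$, where $x,y\in\mathbb R^N$, to
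polynomials $G(x,t)$, where $t\in\mathbb R$, with the following properties. It
does not increase the total degree, and for $t=0,1,\ldots,N$, the value
$G(x,t)$ is the average of $g(x,y)$ over all $y\in\zoo^N$ with $\sum y_j=t$.
\end{fact}

\begin{proof}
In each monomial, replace the part involving $y$ by its average
$\binom ti/\binom Ni$, where $i$ is the number of distinct variables $y_j$ that
occur in it.
\end{proof}

\section{Pseudorandom weights}\label{sec:weights}

From now on we assume that $n\geq n_0$ for a large enough absolute constant
$n_0$, and we set
\[
r=\lfloor n/10\rfloor,\quad N=5r,\quad\ell=\lceil\log r\rceil,\quad
\epsilon=10^{-5},\quad b=\lfloor\epsilon N\rfloor,\quad m=2^b.
\]

\subsection{Binary expansions}
We begin with the fractions $2^i/p$ themselves, before any rounding.

\begin{lem}\label{lem:digits}
Let $k$ be an integer with $0<|k|\leq2^{r/2}$. Then at least $r/30$ pairs
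$(p,i)$ with $p\leq r$ and $0\leq i<2\ell$ satisfy $\|2^ik/p\|\geq1/4$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of primes $p\leq r$ that do not divide $k$. By
Fact~\ref{fact:primes}, their product is at least $2^r/|k|\geq2^{r/2}$. Each
of them is at most $2^\ell$, so $|\mathcal P|\geq r/(2\ell)$.

For $p\in\mathcal P$, write $\fr(k/p)=0.a_1a_2a_3\ldots$ in binary, choosing
the terminating expansion if there is one. Call $i\in\{0,1,\ldots,2\ell-1\}$ a
\emph{change} for $p$ if $a_{i+1}\neq a_{i+2}$. In that case
$\fr(2^ik/p)=0.a_{i+1}a_{i+2}\ldots$ lies in $[1/4,3/4]$. It therefore suffices
to find $r/30$ changes in total.

The fraction $\fr(k/p)$ has denominator $p$ in lowest terms. Hence the
fractions for distinct $p,p'\in\mathcal P$ differ by at least
$1/(pp')>2^{-2\ell}$, and the strings $a_1a_2\ldots a_{2\ell+1}$ for
$p\in\mathcal P$ are pairwise distinct. Such a string is determined by its
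first digit and its set of changes. By~\eqref{eq:entropy} and $H(1/20)<0.3$,
the number of $p\in\mathcal P$ with at most $\ell/10$ changes is thus at most
\[
2\cdot2^{H(1/20)\cdot2\ell}=O(r^{0.6}),
\]
which is less than $r/(6\ell)$ for large $r$. This leaves at least $r/(3\ell)$
primes with more than $\ell/10$ changes each.
\end{proof}

\subsection{An explicit construction}
Form the list of integers
\begin{equation}\label{eq:weights}
\left\lfloor m\cdot\fr\left(\frac{2^i}{p}\right)\right\rfloor,
\qquad p\leq r,\quad i=0,1,\ldots,2\ell-1.
\end{equation}
By Fact~\ref{fact:primes}, it has at most $4r$ entries. Pad it with ones to
length $N=5r$, and call the result $z_1,z_2,\ldots,z_N$. Thus
$0\leq z_j<m$ for all $j$, and at least $r$ of the $z_j$ equal $1$.

\begin{lem}\label{lem:weights}
For every integer $k\not\equiv0\pmod m$, at least $r/30$ indices $j$ satisfy
$\|kz_j/m\|\geq1/8$.
\end{lem}

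\begin{proof}
Only $k$ modulo $m$ matters, so assume that $0<|k|\leq m/2$. If $|k|\geq m/8$,
then every index with $z_j=1$ qualifies. If $|k|<m/8$, consider the weight
$z_j$ that comes from the pair $(p,i)$. Since $z_j/m$ is within $1/m$ of
$\fr(2^i/p)$, the number $kz_j/m$ is within $1/8$ of $2^ik/p$ modulo $1$. Now
apply Lemma~\ref{lem:digits}, noting that $|k|<m\leq2^{r/2}$.
\end{proof}

Write $z\cdot x=\sum_{j=1}^Nz_jx_j$. For $x,y\in\zoo^N$, define
\begin{equation}\label{eq:h}
L(x,y)=z\cdot x-m\sum_{j=1}^Ny_j,\qquad
h(x,y)=\sign\left(L(x,y)+\frac12\right).
\end{equation}
This halfspace has $2N\leq n$ variables, and it is the one we analyze.

\section{Univariatization}

Our goal in this section is to turn polynomial inequalities that hold on the
level sets $L(x,y)=s$ into polynomial inequalities in the single variable $s$.

\subsection{Nonnegativity on a residue class}
The next lemma is the only place where we use the pseudorandomness of the
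weights.

\begin{lem}\label{lem:positive}
Let $s$ be an integer and $\phi$ a real polynomial of degree at most $b$. If
$\phi(x)\geq0$ for all $x\in\zoo^N$ with $z\cdot x\equiv s\pmod m$, then
$\Exp\phi\geq0$.
\end{lem}

\begin{proof}
Let $u(x)=\sum_{k=1}^{m-1}e(k(z\cdot x-s)/m)$. Then $1+u(x)$ equals $m$ if
$z\cdot x\equiv s\pmod m$, and equals $0$ otherwise. Let $|A|\leq2b$. For each
$k$, the expectation of $\chi_A(x)e(k\,z\cdot x/m)$ is a product of $N$
factors $(1\pm e(kz_j/m))/2$, with the plus sign for $j\notin A$. Every factor
has absolute value at most $1$. By Lemma~\ref{lem:weights} and
$\cos(\pi/8)<2^{-1/9}$,
\begin{equation}\label{eq:eta}
|\Exp[u\chi_A]|\leq\sum_{k=1}^{m-1}\prod_{j\notin A}
\left|\cos\frac{\pi kz_j}{m}\right|\leq\eta,
\qquad\text{where }\eta=2^{b-(r/30-2b)/9}.
\end{equation}
Here $\log\eta\leq(11\epsilon/9-1/1350)N$. Since
$H(\epsilon)+11\epsilon/9<1/5000$ and $N$ is large,
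\begin{equation}\label{eq:small}
2\cdot2^{H(\epsilon)N}\eta\leq1.
\end{equation}

Let $M=\max_{|A|\leq b}|\hat\phi(A)|$, and choose $B$ with $|B|\leq b$ and
$\sigma\in\moo$ so that $\sigma\hat\phi(B)=M$. Consider
\[
\psi=\phi\cdot(1-\sigma\chi_B)
=\sum_{|A|\leq b}\hat\phi(A)(\chi_A-\sigma\chi_{A\oplus B}).
\]
We have $\Exp\psi=\Exp\phi-M$. By~\eqref{eq:entropy}, \eqref{eq:eta}
and~\eqref{eq:small}, we also have
$|\Exp[\psi u]|\leq2^{H(\epsilon)N}\cdot M\cdot2\eta\leq M$. Finally,
$\psi\cdot(1+u)\geq0$ on all of $\zoo^N$, because $\phi\cdot(1+u)\geq0$ and
$1-\sigma\chi_B\geq0$. Therefore
\[
0\leq\Exp\psi+\Exp[\psi u]\leq(\Exp\phi-M)+M=\Exp\phi.\qedhere
\]
\end{proof}

\subsection{The univariate reduction}
We now substitute for $\sum y_j$ the value that forces $L(x,y)=s$, as
in~\cite[Section~4.3]{She3}, and average over the whole cube.

\begin{thm}\label{thm:reduction}
There is a linear map $g\mapsto g^*$ from polynomials $g(x,y)$ of degree at
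most $b$ to univariate polynomials, with $1^*=1$ and $\deg g^*\leq\deg g$,
such that the following holds for every integer $s$ with $|s|<m$. If
$g(x,y)\geq0$ for all $x,y\in\zoo^N$ with $L(x,y)=s$, then $g^*(s)\geq0$.
\end{thm}

\begin{proof}
Let $G$ be the symmetrization of $g$ from Fact~\ref{fact:sym}, and define
\[
g^*(s)=\Exp_x\,G\left(x,\frac{z\cdot x-s}{m}\right).
\]
This map is linear, sends $1$ to $1$, and does not increase the degree.

Fix $s$ and $g$ as in the statement. The polynomial
$\phi(x)=G(x,(z\cdot x-s)/m)$ has degree at most $b$. Suppose that
$x\in\zoo^N$ satisfies $z\cdot x\equiv s\pmod m$. Then $t=(z\cdot x-s)/m$ is an
integer, and $-1<t<N+1$ because $0\leq z\cdot x\leq Nm$ and $|s|<m$. Hence
$\phi(x)$ is the average of $g(x,y)$ over all $y\in\zoo^N$ with $\sum y_j=t$.
Each such $y$ has $L(x,y)=s$, so $\phi(x)\geq0$. Lemma~\ref{lem:positive} now
gives $g^*(s)=\Exp\phi\geq0$.
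\end{proof}

By linearity, any inequality $g_1\leq g_2$ that holds on the level set $L=s$
yields $g_1^*(s)\leq g_2^*(s)$. On that level set, $h$ is the constant
$\sign(s+\frac12)$.

\section{Main results}

It remains to apply Theorem~\ref{thm:reduction} to an approximant for the
halfspace~\eqref{eq:h}.

\subsection{Polynomial approximation}
A bounded polynomial of low degree cannot change much between the adjacent
points $-1$ and $0$ of an exponentially long interval.

\begin{thm}\label{thm:poly}
For all integers $1\leq d\leq b$,
\[
E(h,d)\geq1-2^{2d+1-b}.
\]
\end{thm}

\begin{proof}
Suppose that $\|h-P\|_\infty\leq1-\delta$, where $\deg P\leq d$ and
$0<\delta\leq1$. Then $\delta\leq hP\leq2$, so Theorem~\ref{thm:reduction}
gives
\[
\delta\leq\sign(s+\tfrac12)\,P^*(s)\leq2,\qquad s\in\mathbb Z,\ |s|<m.
\]
Let $T=2^{b-d}$, so that $dT<m$. Newton's interpolation formula at the points
$0,T,\ldots,dT$ reads
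\[
P^*(s)=\sum_{k=0}^d\Delta_k\binom{s/T}{k},\qquad\text{where }
\Delta_k=\sum_{i=0}^k(-1)^{k-i}\binom kiP^*(iT).
\]
Here $|\Delta_k|\leq2^{k+1}$. For $k\geq1$, we also have
\[
\left|\binom{-1/T}{k}\right|=\frac1T\prod_{i=1}^{k-1}\frac{i+1/T}{i+1}
\leq\frac1T.
\]
Consequently,
\[
2\delta\leq P^*(0)-P^*(-1)\leq\frac1T\sum_{k=1}^d2^{k+1}\leq2^{2d+2-b}.\qedhere
\]
\end{proof}

\subsection{Rational approximation}
We compare the approximant with an odd rational function $\beta/\alpha$ whose
magnitude is alternately very large and very small along a geometric
progression. The two must then cross too often.

\begin{thm}\label{thm:rational}
For all integers $1\leq d\leq b/7$,
\[
R(h,d)\geq1-2^{4-b/(7d)}.
\]
\end{thm}

\begin{proof}
Suppose that $\|h-P/Q\|_\infty\leq1-\delta$, where $P,Q$ have degree at most
$d$ and $0<\delta\leq1$. Then $\delta Q^2\leq hPQ\leq2Q^2$ on the cube, and
$Q^2$ is bounded below there by a positive constant. By
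Theorem~\ref{thm:reduction}, the polynomials $U=(PQ)^*$ and $V=(Q^2)^*$ have
degree at most $2d$ and satisfy
\begin{equation}\label{eq:UV}
0<\delta V(s)\leq\sign(s)\,U(s)\leq2V(s),\qquad s\in\mathbb Z,\ 0<|s|<m.
\end{equation}
Let $K=2d+1$ and $\lambda=2^{\lfloor b/(7d)\rfloor}$. Then $\lambda\geq2$ and
$\lambda^{2K}\leq\lambda^{6d}<m$. It suffices to show that
$\delta\leq8/\lambda$, so assume the contrary. Define
\[
\alpha(s)=\sum_{\substack{0\leq i\leq K\\ i\text{ odd}}}\lambda^{-i^2}s^i,\qquad
\beta(s)=\sum_{\substack{0\leq i\leq K\\ i\text{ even}}}\lambda^{-i^2}s^i,\qquad
F=\alpha U-\beta V.
\]

Consider a point $s=\pm\lambda^{2j}$ with $j\in\{0,1,\ldots,K\}$. The terms of
$\alpha(s)$ all have the sign of $s$, the terms of $\beta(s)$ are positive, and
the term with index $i$ has absolute value $\lambda^{j^2-(i-j)^2}$. Thus
whichever of $|\alpha(s)|$ and $\beta(s)$ contains the term $i=j$ is at least
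$\lambda^{j^2}$, and the other is at most
$2\lambda^{j^2}\sum_{t\geq1}\lambda^{-t}\leq\lambda^{j^2}\cdot4/\lambda$.
Since $\alpha(s)U(s)=|\alpha(s)|\sign(s)\,U(s)$, it follows
from~\eqref{eq:UV} and $8/\lambda<\delta\leq1$ that
\begin{align*}
F(s)&\geq\lambda^{j^2}(\delta-4/\lambda)V(s)>0&&\text{for $j$ odd},\\
F(s)&\leq\lambda^{j^2}(8/\lambda-1)V(s)<0&&\text{for $j$ even}.
\end{align*}
So $F$ is a nonzero polynomial with at least $K$ positive roots and at least
$K$ negative roots. This is impossible, because $\deg F\leq K+2d=2K-1$.
\end{proof}

\subsection{Finishing the proof}
We have only to choose the constant $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=\min\{\epsilon/168,\,1/n_0\}$. For $n<n_0$, the range of $d$ is empty
and any halfspace will do. For $n\geq n_0$, let $h_n$ be the
halfspace~\eqref{eq:h} with $n-2N$ dummy variables added. Setting these
variables to zero turns an approximant for $h_n$ into one for $h$. The
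weights~\eqref{eq:weights} are computable in time polynomial in $n$, since they
involve only the primes up to $r$ and arithmetic on $O(n)$-bit integers.

As $n$ is large, $b\geq\epsilon n/3$, and so $cn\leq b/56$. For
$1\leq d\leq cn$, we therefore have $2d+1\leq b/2$ and $4\leq b/(14d)$.
Theorems~\ref{thm:poly} and~\ref{thm:rational} give
\begin{align*}
E(h_n,d)&\geq1-2^{-b/2}\geq1-2^{-cn},\\
R(h_n,d)&\geq1-2^{-b/(14d)}\geq1-2^{-cn/d}.\qedhere
\end{align*}
\end{proof}

\end{document}
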